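\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,lmodern,paralist}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\half}{|\mathrm{d}x|^{1/2}}
\newcommand{\Schw}{\mathcal{S}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\lr}[1]{\langle #1 \rangle}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\GL}{\mathrm{GL}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{hypothesis}[proposition]{Hypothesis}
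\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\title{A criterion for the meromorphy of\\ generalized prehomogeneous zeta integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider W.-W.~Li's zeta integrals on a real reductive prehomogeneous vector space, which pair Schwartz functions with generalized matrix coefficients of Casselman--Wallach representations. We give a necessary and sufficient condition, in terms of the stabilizers of real boundary points, for all these integrals to converge in a shifted cone and to continue meromorphically. It holds for every affine real spherical open orbit and for some spaces with infinite multiplicities, and it fails for binary cubic forms. Whenever it holds, we prove the local functional equation and give an explicit denominator that depends only on the infinitesimal character. In the absolutely spherical case, we express the $\gamma$-factors through Gamma functions and exponential polynomials.
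\end{abstract}

{\scriptsize
\begin{tabular}{ll}
\textbf{MSC (2020)} & Primary 11S90; Secondary 22E46, 11F70 \\
\textbf{Keywords} & Zeta integrals, prehomogeneous vector spaces, local functional equations
\end{tabular}}

\tableofcontents

\section{Introduction}
The local zeta integrals of Godement--Jacquet \cite{GJ72} and of Sato--Shintani \cite{SS74} have a common shape: a Schwartz function on a vector space is integrated against a function on an open orbit that generates an irreducible representation. Following a proposal of Sakellaridis \cite{Sak12}, W.-W.~Li \cite{Li18,Li19} developed a theory containing both, under the assumption that the open orbit is spherical. The purpose of this article is to find the exact scope of that theory over $\R$.

Let $G$ be a connected reductive $\R$-group and let $(G,\rho,X)$ be any prehomogeneous vector space over $\R$, with $X\neq 0$. Write $X^+$ for the open orbit and $\partial X$ for its complement. Let $f_1,\ldots,f_r\in\R[X]$ be the basic relative invariants, which define the components of $\partial X$ of codimension one. Their eigencharacters $\omega_1,\ldots,\omega_r$ form a basis of a lattice $\Lambda_\Z$. Put
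\[ f_\natural := f_1\cdots f_r, \qquad \omega_\natural := \omega_1+\cdots+\omega_r, \qquad |f|^\lambda := \prod_i |f_i|^{\lambda_i} \quad \Big(\lambda=\sum_i\lambda_i\omega_i\in\Lambda_\CC\Big). \]
Let $\Schw(X)$ be the space of Schwartz half-densities on $X(\R)$. Given an irreducible SAF (i.e.\ Casselman--Wallach) representation $(\pi,V_\pi)$ of $G(\R)$, let $\NN_\pi$ be the space of continuous intertwining operators from $\pi$ to the smooth half-densities on $X^+(\R)$. The zeta integrals are
\[ Z_\lambda(\eta,v,\xi) := \int_{X^+(\R)} \eta(v)|f|^\lambda\xi, \qquad \eta\in\NN_\pi,\; v\in V_\pi,\; \xi\in\Schw(X). \]
When they converge, they are invariant bilinear forms on $\pi_\lambda\times\Schw(X)$, where $\pi_\lambda:=\pi\otimes\prod_i|\omega_i|^{\lambda_i}$. One asks for convergence when $\Re(\lambda)\gg_X 0$, for meromorphic continuation with control of the poles, and for a functional equation.

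The main theorem of \cite{Li18} gives convergence and continuation when $X^+$ is finitely covered by a symmetric space. The denominator there is an unspecified product of inverse Gamma functions depending on $\eta$. In \cite{Li19} this is extended to all affine, absolutely spherical $X^+$, and a functional equation with an abstract $\gamma$-factor is added. Li points out there that convergence holds for real spherical $X^+$, whereas his proofs of the other two properties require absolute sphericity. Some non-spherical spaces are treated by F.~Sato \cite{Sa94} and Li \cite{Li20}, at the price of restricting $\pi$. For trivial $\pi$ no sphericity is needed \cite{SS74,Sa82}, so one might hope to drop it altogether. This turns out to be impossible, and the correct condition is the following.

\begin{hypothesis}\label{hyp}
Let $P$ be a minimal parabolic $\R$-subgroup of $G$. For every $y\in\partial X(\R)$, the character $\omega_\natural$ is non-trivial on $\Stab_P(y)^\circ$.
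\end{hypothesis}

The choice of $P$ is immaterial, as all choices are conjugate under $G(\R)$. Fix a maximal compact subgroup $K\subset G(\R)$ and a $K$-invariant Euclidean norm on $X(\R)$ as in the Conventions below.

\begin{theorem}\label{thm:criterion}
For any $(G,\rho,X)$ as above, the following are equivalent.
\begin{enumerate}[(a)]
\item Hypothesis \ref{hyp} holds.
\item For all irreducible $\pi$ and all $\eta,v,\xi$, the integral $Z_\lambda(\eta,v,\xi)$ converges absolutely for $\Re(\lambda)\gg_X 0$ and extends meromorphically to $\Lambda_\CC$.
\item Assertion (b) holds for $K$-finite $v$ and the single test function $\xi=e^{-|x|^2}\half$.
\end{enumerate}
\end{theorem}

The hypothesis holds whenever $X^+$ is affine and real spherical. It also holds for some spaces that are not real spherical, it fails for binary cubic forms, and it depends on the real form; see \S\ref{sec:PVS}.

Under the hypothesis we attach a cocharacter $\beta_Y$ to each irreducible component $Y$ of the Zariski closure of $\partial X(\R)$. It is read off from the highest weights of $\CC[X]$ and $\CC[Y]$ (Definition \ref{def:separating}). Let $W$ be the absolute Weyl group, $\rho_B$ the half-sum of positive roots, $\delta$ half the differential of $\det\rho$, and $\chi_\pi$ the infinitesimal character of $\pi$. Set
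\begin{equation}\label{eqn:L}
\alpha_{Y,\beta}(\lambda) := \lr{\chi_\pi,\beta}+\lr{\lambda+\delta+\rho_B,\beta_Y}, \qquad
L(\pi,\lambda) := \prod_Y\prod_{\beta\in W\beta_Y}\Gamma\big(\alpha_{Y,\beta}(\lambda)\big)^{-1}.
\end{equation}

\begin{theorem}\label{thm:main}
Assume Hypothesis \ref{hyp}, and let $\pi$ be an irreducible SAF representation.
\begin{enumerate}[(i)]
\item For every $\eta\in\NN_\pi$, the product $L(\pi,\lambda)Z_\lambda(\eta,\cdot,\cdot)$ extends to an entire family of jointly continuous invariant bilinear forms on $\pi_\lambda\times\Schw(X)$. In each vertical strip, $Z_\lambda$ is rapidly decreasing once its poles are removed by a polynomial factor.
\item If $L(\pi,\lambda)\neq 0$, every jointly continuous invariant bilinear form on $\pi_\lambda\times\Schw(X)$ equals $Z_\lambda(\eta,\cdot,\cdot)$ for a unique $\eta\in\NN_\pi$.
\item The dual space $\check X$ satisfies Hypothesis \ref{hyp} as well. With $\FF$ the Fourier transform, there is a unique meromorphic family of linear maps $\gamma(\pi,\lambda):\check\NN_\pi\to\NN_\pi$ such that
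\[ \check Z_\lambda(\check\eta,v,\FF\xi)=Z_\lambda\big(\gamma(\pi,\lambda)\check\eta,v,\xi\big). \]
The product $\check L(\pi,\lambda)\gamma(\pi,\lambda)$ is entire, and $\gamma(\pi,\lambda)$ is bijective when $L(\pi,\lambda)\check L(\pi,\lambda)\neq0$.
\end{enumerate}
\end{theorem}

In the setting of \cite{Li19} we can say more about the $\gamma$-factor.

\begin{theorem}\label{thm:gamma}
Suppose that $X^+$ is affine and absolutely spherical. Let $\mathbf L(\lambda)\in\mathrm{End}(\NN_\pi)$ be the product of $\deg f_\natural$ inverse Gamma functions defined in \eqref{eqn:bold-L}. Then $Z_\lambda(\mathbf L(\lambda)\eta,v,\xi)$ is entire, and
\[ Z_\lambda\big(\mathbf L(\lambda)\eta,v,\xi\big)=\check Z_\lambda\big(\mathbf E(\lambda)\eta,v,\FF\xi\big), \qquad \mathbf E(\lambda)=\sum_k e^{\varsigma_k(\lambda)}\mathbf E_k, \]
where the sum is finite, the $\varsigma_k$ are linear forms on $\Lambda_\CC$, and the $\mathbf E_k:\NN_\pi\to\check\NN_\pi$ are linear maps.
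\end{theorem}

This is the shape of the fundamental theorem of \cite{SS74,Sa82}, now for every $\pi$. For particular spaces and families of representations, explicit functional equations are found in \cite{GJ72,Sa94,BR05}. We have no such closed form beyond the absolutely spherical case, and we do not claim that every zero of $L(\pi,\lambda)$ is a pole of $Z_\lambda$.

Here is an outline of the method. The continuation in \cite{Li18,Li19} rests on holonomicity, which is not available in our generality. Nor are the asymptotic expansions known for real spherical spaces \cite{KKS,GKKS}. Instead we construct elements of $\mathcal Z(\mathfrak g)$ that annihilate the regular functions on a given infinitesimal neighborhood of the real boundary. Such an element makes every test function vanish to high order along $\partial X(\R)$, while it multiplies $Z_\lambda$ by a known polynomial. The model is the Capelli identity; see \cite{HU91}. The same elements yield the functional equation, when combined with the finite order of tempered distributions as in \cite{SS74,Li19}. The geometric condition behind the construction is a drop of rank at the boundary, akin to the notion of central valuation in \cite{KK16}.

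For the converse, suppose that the hypothesis fails. Then either some generalized matrix coefficient blows up at a boundary point where $f_\natural\neq0$, or there are two $P$-eigenfunctions with the same eigencharacter, only one of which vanishes at a certain boundary point. In the second case, a positive superposition of products of their powers has a zeta integral that converges at its own abscissa of convergence. Landau's theorem then forbids meromorphic continuation.

\subsection*{Organization of this article}
Two facts on generalized matrix coefficients are proved in \S\ref{sec:coeff}. In \S\ref{sec:PVS} we translate the hypothesis into the language of weights and give examples. The central elements are constructed in \S\ref{sec:center}. They are applied to the continuation in \S\ref{sec:zeta} and to the functional equation in \S\ref{sec:FE}. The converse is proved in \S\ref{sec:converse}, which completes Theorems \ref{thm:criterion} and \ref{thm:main}. Theorem \ref{thm:gamma} is proved in \S\ref{sec:spherical}.

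\subsection*{Conventions}
As in \cite{Li18}, groups act on the right of $X$, and on functions by $(g\varphi)(x)=\varphi(xg)$. Eigenfunctions are nonzero. Algebraic characters are written additively and identified with their differentials. We write $\Re(\lambda)\geq_X\kappa$ if $\Re(\lambda_i)\geq\kappa_i$ for all $i$. A vertical strip is a subset of $\Lambda_\CC$ on which $\Re(\lambda)$ is bounded. Holomorphy of a family of functionals is meant pointwise.

Let $\theta$ be the Cartan involution attached to $K$. Fix an inner product on $X(\R)$ for which $\rho(\theta g)={}^t\rho(g)^{-1}$; one is obtained by averaging over the compact real form of $G(\CC)$. Let $\mathrm dx$ be the resulting Lebesgue measure, and put $d:=\dim X$. Half-densities are written as $\xi=\xi_0\half$, so that $(g\xi)_0=|\det\rho(g)|^{1/2}g\xi_0$. The topology of $\Schw(X)$ is defined by the norms $\|\xi\|_m:=\sup_{x,\,|\alpha|\leq m}(1+|x|)^m|\partial^\alpha\xi_0(x)|$. The Haar measure of $K$ has mass one.

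Write $P=Z_G(A)N$, with $A$ a maximal split torus and $N$ the unipotent radical. Fix a maximal torus $T\supset A$ and a Borel subgroup $B$ with $T_\CC\subset B\subset P_\CC$. Highest weights refer to $B$. The center $\mathcal Z(\mathfrak g)$ of $\mathcal U(\mathfrak g_\CC)$ is identified with $\CC[\mathfrak t_\CC^*]^W$, in such a way that the module of highest weight $\mu$ has infinitesimal character $\mu+\rho_B$.

\section{Generalized matrix coefficients}\label{sec:coeff}
No hypothesis on $(G,\rho,X)$ is made in this section. Following \cite{Li18}, we measure growth by semi-algebraic functions, using this form of \L ojasiewicz's inequality.

\begin{lemma}[{\cite[Propositions 2.6.2 and 2.6.4]{BCR98}}]\label{lem:Loj}
Let $h\in\R[X]$ have real zero set $\partial X(\R)$, and let $p$ be a continuous semi-algebraic function on $X^+(\R)$. Then $|h^np|$ is bounded by a polynomial for some $n\geq1$.
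\end{lemma}

\begin{proposition}\label{prop:growth}
For every $\eta\in\NN_\pi$ there are a continuous semi-norm $q$ on $V_\pi$ and a continuous semi-algebraic function $p$ on $X^+(\R)$ such that $|\eta(v)_0|\leq q(v)p$ for all $v$.
\end{proposition}
\begin{proof}
The set $X^+(\R)$ is a finite union of open orbits, so we may work on one orbit $x_0G(\R)$. Let $\|g\|$ be the larger of the operator norms of $g$ and $g^{-1}$ in a faithful algebraic representation. Put $p_0(x):=\min\{\|g\|:x_0g=x\}$. This function is semi-algebraic by the Tarski--Seidenberg principle. It is continuous because orbit maps are open and $\|g\|^{-1}\leq p_0(xg)/p_0(x)\leq\|g\|$. As $\pi$ has moderate growth, there are $q$ and $n\geq 1$ such that
\[ |\eta(v)_0(x_0g)|=|\det\rho(g)|^{-1/2}\,|\eta(\pi(g)v)_0(x_0)|\leq q(v)\|g\|^n. \]
Take $p=p_0^n$.
\end{proof}

From now on, an \emph{invariant form} is a jointly continuous $G(\R)$-invariant bilinear form. The next lemma is standard.

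\begin{lemma}\label{lem:smooth}
Let $\mathcal B$ be an invariant form on $\pi_\lambda\times\Schw(X)$. There is a unique $\eta\in\NN_\pi$ such that $\mathcal B(v,\xi)=\int\eta(v)|f|^\lambda\xi$ whenever $\xi$ has compact support in $X^+(\R)$.
\end{lemma}
\begin{proof}
Multiplication by $|f|^\lambda$ identifies $\NN_\pi$ with $\NN_{\pi_\lambda}$, so we may take $\lambda=0$. We have $|\mathcal B(v,\xi)|\leq q(v)\|\xi\|_m$ for some $q,m$. Let $u_v$ be the restriction of $\mathcal B(v,\cdot)$ to $X^+(\R)$. Then $v\mapsto u_v$ is continuous into the Sobolev space $H^k_{\mathrm{loc}}$ for some $k\in\Z$. For $w\in\mathfrak g$, invariance gives $u_{\pi(w)v}=L_wu_v$, where $L_w$ is the vector field of $w$ plus a constant. These vector fields span the tangent spaces of $X^+(\R)$. Hence $v\mapsto u_v$ is continuous into $H^{k+1}_{\mathrm{loc}}$, and by induction into $C^\infty$. Put $\eta(v):=u_v$. Equivariance and uniqueness are clear.
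\end{proof}

\section{Prehomogeneous vector spaces: weights of the boundary}\label{sec:PVS}
Let $I\subset\R[X]$ be the ideal of polynomials vanishing on $\partial X(\R)$. It is nonzero, and it is $G$-stable since $G(\R)$ is Zariski dense in $G$. Let $\YY$ be the set of irreducible components of the $\R$-variety defined by $I$. It is not empty, as $0\in\partial X$. Each $Y\in\YY$ is a $G$-stable subvariety of $\partial X$ in which $Y(\R)$ is Zariski dense.

For $Y\in\YY\cup\{X\}$, let $\Sigma(Y)\subset X^*(A)$ be the monoid of weights of $A$ in the domain $\R[Y]^N$. In the irreducible $G_\CC$-module of highest weight $\mu$, the torus $A$ acts on the $N$-invariants through $\mu|_A$. Thus $\Sigma(Y)$ consists of the restrictions to $A$ of the highest weights of $\CC[Y]$. Complete reducibility gives $\Sigma(Y)\subset\Sigma(X)$. The monoid $\Sigma(X)$ is finitely generated, because so is the algebra of invariants of a maximal unipotent subgroup in $\CC[X]$; see \cite[Theorem 9.4]{Gr97}.

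We have $Z_G(A)=MA$, where $M$ is connected and $M(\R)$ is compact. In particular, an $\R$-character of $P$ is determined by its restriction to $A$. We produce $P$-eigenfunctions by the usual device of summing squares.

\begin{lemma}\label{lem:squares}
Let $Y\in\YY\cup\{X\}$ and $\mu\in\Sigma(Y)$. There is a $P$-eigenfunction $a\in\R[X]$ of $A$-weight $2\mu$ which is non-negative on $X(\R)$ and nonzero on $Y$. The ideal $I$ also contains a non-negative $P$-eigenfunction.
\end{lemma}
\begin{proof}
The surjection $\R[X]\to\R[Y]$ splits equivariantly. So the $\mu$-weight space of $\R[X]^N$ contains a finite-dimensional $M$-stable subspace with nonzero restriction to $Y$. Take an orthonormal basis $(e_i)$ of this subspace for an $M(\R)$-invariant inner product, and put $a:=\sum e_i^2$. It is fixed by $N$ and by $M(\R)$, hence by $M$. It is nonzero on $Y$ since $Y(\R)$ is dense. For the last assertion, start from a weight space of $I^N\neq0$.
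\end{proof}

\begin{definition}\label{def:separating}
A \emph{separating family} consists of cocharacters $\beta_Y\in X_*(A)$, for $Y\in\YY$, such that $\beta_Y$ vanishes on $\Sigma(Y)$ and $\lr{\omega_\natural,\beta_Y}>0$. It is \emph{positive} if every $\beta_Y$ is non-negative on $\Sigma(X)$.
\end{definition}

In \eqref{eqn:L} one may use any positive separating family. If a separating family exists then $\omega_\natural\notin\Sigma(Y)$, so $f_\natural$ vanishes on each $Y\in\YY$. Hence in that case
\begin{equation}\label{eqn:boundary}
\partial X(\R)=\{x\in X(\R):f_\natural(x)=0\}.
\end{equation}

\begin{proposition}\label{prop:hyp-sep}
Hypothesis \ref{hyp} implies the existence of a separating family.
\end{proposition}
\begin{proof}
We must show that $\omega_\natural\notin\Q\Sigma(Y)$ for $Y\in\YY$. Otherwise $n\omega_\natural=\mu-\mu'$ with $n\geq1$ and $\mu,\mu'\in\Sigma(Y)$. Take the corresponding $a,a'$ from Lemma \ref{lem:squares}, and $y\in Y(\R)$ with $a(y)a'(y)\neq0$. The eigencharacters of $a$ and $a'$ are trivial on $\Stab_P(y)$, hence so is their difference $2n\omega_\natural$. Then $\omega_\natural$ is trivial on $\Stab_P(y)^\circ$, a contradiction.
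\end{proof}

\begin{lemma}\label{lem:Farkas}
Suppose that no positive separating family exists. Then there are $y\in\partial X(\R)$, $n\geq1$ and non-negative $P$-eigenfunctions $a,a_1\in\R[X]$ such that $a(y)\neq0$, and such that $a$ and $a_1f_\natural^{2n}$ have the same eigencharacter.
\end{lemma}
\begin{proof}
For some $Y\in\YY$, we have $\lr{\omega_\natural,\beta}\leq0$ for all rational $\beta$ that are non-negative on $\Sigma(X)$ and zero on $\Sigma(Y)$. Since $\Sigma(X)$ is finitely generated, Farkas' lemma gives $-\omega_\natural\in\Q_{\geq0}\Sigma(X)+\Q\Sigma(Y)$. Clearing denominators and using $\Sigma(Y)\subset\Sigma(X)$, we obtain $\mu=\mu_1+n\omega_\natural$ with $\mu\in\Sigma(Y)$, $\mu_1\in\Sigma(X)$ and $n\geq1$. Apply Lemma \ref{lem:squares} to $(Y,\mu)$ and to $(X,\mu_1)$.
\end{proof}

The converse of Proposition \ref{prop:hyp-sep} is Proposition \ref{prop:sep-hyp}. We use it in the following examples.

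\begin{example}\label{eg:real-spherical}
Let $X^+$ be real spherical, i.e.\ let $P$ have an open orbit. Assume \eqref{eqn:boundary}, which is automatic when $X^+$ is affine. Two $P$-eigenfunctions with the same eigencharacter are now proportional. This rules out the conclusion of Lemma \ref{lem:Farkas}, since $f_\natural(y)=0$. Thus a positive separating family exists, and Hypothesis \ref{hyp} holds.
\end{example}

\begin{example}
Let $\GL(n)$ act on $n\times n$ matrices by right multiplication only. For $n\geq2$ this is not real spherical, and $\NN_\pi$ is the whole continuous dual of $V_\pi$. The highest weights of $\CC[X]$ are the partitions $(\mu_1,\ldots,\mu_n)$. Those of the boundary are the ones with $\mu_n=0$. So $\beta_Y:\mu\mapsto\mu_n$ is a positive separating family, and \eqref{eqn:L} becomes
\[ L(\pi,\lambda)^{-1}=\prod_{i=1}^n\Gamma\big(\lambda+\tfrac12+\chi_{\pi,i}\big), \]
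as one expects from Godement--Jacquet theory.
\end{example}

\begin{example}
Let $\mathrm{Sp}(2n)\times\mathbb G_{\mathrm m}$ act on pairs of vectors in a symplectic space, where $n\geq2$ and $\mathbb G_{\mathrm m}$ acts by scalars. Here $f_\natural$ is the symplectic pairing. The linear forms contain two copies of the same module, so this split space is not real spherical. A real boundary point $y$ spans an isotropic subspace. By the Bruhat decomposition, we may move $y$ by $P(\R)$ to make this subspace $T$-stable. Some cocharacter of $T\cap\mathrm{Sp}(2n)$ then acts on it by $t^{-1}$. Its product with the scalars $t$ fixes $y$ and multiplies $f_\natural$ by $t^2$. Hence Hypothesis \ref{hyp} holds.
\end{example}

\begin{example}
Let $\GL(2)$ act on binary cubic forms. The boundary point $u^2w$ has stabilizer $\{\mathrm{diag}(t,t^{-2})\}$. A Borel subgroup fixing a point of $\mathbb P^1(\R)$ other than $0,\infty$ meets it in a finite group. Hypothesis \ref{hyp} fails.
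\end{example}

\begin{example}
Let $\mathrm{SO}(p,q)\times\GL(n)$ act on $n$-tuples of vectors in $\R^{p,q}$, where $p+q>n\geq2$. Let $d_k$ be the Gram determinant of $x_1,\ldots,x_k$, so that $f_\natural=d_n$. If $pq=0$, the space is real spherical by the Gram--Schmidt process, and Hypothesis \ref{hyp} holds.

Suppose $pq\neq0$. Take a hyperbolic pair $u,u'$, and mutually orthogonal anisotropic vectors $y_1,\ldots,y_{n-1}$ perpendicular to both. Put $y_n:=u$, so that $y\in\partial X(\R)$. The vector $e:=y_1+u'-\frac12(y_1,y_1)u$ is isotropic. Choose $P$ to be the product of a minimal parabolic subgroup fixing $\R e$ with the upper triangular matrices. Let $d'_k$ be the Gram determinant of $e,x_1,\ldots,x_k$. The $P$-eigenfunctions $d_{n-1},d'_{n-1},d'_n$ are nonzero at $y$, and $d_{n-1}d'_n/d'_{n-1}$ has eigencharacter $\omega_\natural$. Hence Hypothesis \ref{hyp} fails.

Dividing the last function by $d_n$ gives a non-constant $B$-invariant. So none of these real forms is absolutely spherical, and the case $pq=0$ lies outside \cite{Li19}.
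\end{example}

\section{Central elements and \texorpdfstring{$b$}{b}-functions}\label{sec:center}
Fix a separating family $(\beta_Y)$.

\begin{proposition}\label{prop:central}
For every $k\geq1$ there is a finite non-empty set $J_k\subset\Z$ with the following property. The element $z_k\in\mathcal Z(\mathfrak g)$ corresponding to
\[ p_k(\chi):=\prod_{Y\in\YY}\prod_{\beta\in W\beta_Y}\prod_{n\in J_k}\big(\lr{\chi,\beta}-\lr{\rho_B,\beta_Y}-n\big) \]
acts on functions on $X$ as a differential operator $\sum_\alpha c_\alpha\partial^\alpha$ with all $c_\alpha\in I^k_\CC$. If the family is positive, one can take $J_k\subset\Z_{\geq0}$.
\end{proposition}
\begin{proof}
Let $I_Y$ be the ideal of $Y$. As $\prod_YI_Y^k\subset I^k$, the module $\CC[X]/I^k_\CC$ has a finite $G$-stable filtration in which each subquotient is a finitely generated $\CC[Y]$-module for some $Y\in\YY$. As a $G$-module, such a subquotient is a quotient of $\CC[Y]\otimes E$ with $E$ finite-dimensional. Each highest weight of $\CC[Y]\otimes E$ is the sum of a highest weight of $\CC[Y]$, on which $\beta_Y$ vanishes, and a weight of $E$.

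Hence there is a finite set $J_k$ such that every highest weight $\mu$ of $\CC[X]/I_\CC^k$ satisfies $\lr{\mu,\beta_Y}\in J_k$ for some $Y$. These $\mu$ also occur in $\CC[X]$, so negative integers are not needed when the family is positive. Now $p_k(\mu+\rho_B)=0$ for all these $\mu$. By complete reducibility, $z_k$ annihilates $\CC[X]/I_\CC^k$, that is, $z_k\CC[X]\subset I_\CC^k$. Applying this to the monomials $x^\alpha$, we get $c_\alpha\in I_\CC^k$ by induction on $|\alpha|$.
\end{proof}

Define a continuous operator $D_k$ on $\Schw(X)$ by $(D_k\xi)_0:=z_k\xi_0$. Since $\lambda$ and $\delta$ are $W$-invariant, we have
\begin{equation}\label{eqn:b}
b_k(\lambda):=p_k(-\chi_\pi-\lambda-\delta)=\pm\prod_{Y}\prod_{\beta\in W\beta_Y}\prod_{n\in J_k}\big(\alpha_{Y,\beta}(\lambda)+n\big).
\end{equation}
This is a nonzero polynomial on $\Lambda_\CC$, because $\lr{\omega_\natural,\beta_Y}>0$.

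\begin{lemma}\label{lem:b}
Every invariant form $\mathcal B$ on $\pi_\lambda\times\Schw(X)$ satisfies $\mathcal B(v,D_k\xi)=b_k(\lambda)\mathcal B(v,\xi)$.
\end{lemma}
\begin{proof}
As a function of $(v,\xi_0)$, the form is an invariant pairing between $\pi_\lambda\otimes|\det\rho|^{1/2}$ and scalar Schwartz functions. The former has infinitesimal character $\chi_\pi+\lambda+\delta$. Moving $z_k$ across the pairing replaces it by its antipode, which corresponds to $\chi\mapsto p_k(-\chi)$.
\end{proof}

\begin{proposition}\label{prop:sep-hyp}
The existence of a separating family implies Hypothesis \ref{hyp}.
\end{proposition}
\begin{proof}
Let $e:=\deg p_1$, and let $\sigma\in\CC[\mathfrak g^*]^G$ be the leading term of $z_1$. It is homogeneous of degree $e$, and its restriction to $\mathfrak t_\CC^*$ is the leading term of $p_1$. Therefore $\sigma(\omega_\natural)\neq0$.

Let $y\in\partial X(\R)$ have stabilizer algebra $\mathfrak g_y$. Every $\zeta\in\mathfrak g^*$ vanishing on $\mathfrak g_y$ has the form $w\mapsto\ell(y\rho(w))$ for a linear form $\ell$ on $X$. The function $z_1\big((\ell-\ell(y))^e\big)$ lies in $I_\CC$, and its value at $y$ is $e!\,\sigma(\zeta)$. Thus $\sigma(\zeta)=0$.

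If $\omega_\natural$ vanished on $\mathfrak p\cap\mathfrak g_y$, we could choose such a $\zeta$ that agrees with $\omega_\natural$ on $\mathfrak p$. A suitable cocharacter of $A$ contracts $\zeta-\omega_\natural\in\mathfrak p^\perp$ to zero and fixes $\omega_\natural$. Then $\sigma(\zeta)=\sigma(\omega_\natural)\neq0$, which is absurd.
\end{proof}

\section{Zeta integral: convergence and meromorphic continuation}\label{sec:zeta}
\begin{theorem}\label{thm:continuation}
Fix a separating family and $\eta\in\NN_\pi$.
\begin{enumerate}[(i)]
\item There is $\kappa\in\Lambda_\R$ such that $Z_\lambda(\eta,v,\xi)$ converges absolutely for $\Re(\lambda)\geq_X\kappa$. It is holomorphic in the interior of this range. On each vertical strip in the range it is bounded by some $q(v)\|\xi\|_m$, with $q$ a continuous semi-norm.
\item It extends to a meromorphic family of invariant forms on $\pi_\lambda\times\Schw(X)$. For each vertical strip there is $k$ such that $b_k(\lambda)Z_\lambda$ is holomorphic on the strip, and for every $n$ there are $q,m$ such that, on the strip,
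\begin{equation}\label{eqn:decay}
|b_k(\lambda)Z_\lambda(\eta,v,\xi)|\leq(1+|\lambda|)^{-n}q(v)\|\xi\|_m.
\end{equation}
\item If the family is positive, then $L(\pi,\lambda)Z_\lambda(\eta,\cdot,\cdot)$ is an entire family of invariant forms.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $p$ from Proposition \ref{prop:growth}. By \eqref{eqn:boundary} and Lemma \ref{lem:Loj}, $|f_\natural|^np$ is polynomially bounded for some $n$. This proves (i) with $\kappa=n\omega_\natural$. Invariance in this range follows by a change of variables.

Let $R>n$ be an integer, and consider the strip $\Omega_R$ defined by $|\Re(\lambda_i)|<R$ for all $i$. It is connected and meets the interior of the range of convergence. For $\lambda\in\Omega_R$,
\[ \big|\eta(v)_0|f|^\lambda\big|\leq q(v)\,\tilde p, \qquad \tilde p:=p\prod_i\big(|f_i|+|f_i|^{-1}\big)^R. \]
Let $\Delta$ be the sum of the squares of a finite set of generators of $I$. By Lemma \ref{lem:Loj}, $\Delta^l\tilde p$ is polynomially bounded for some $l\geq1$. Put $k:=2l$. Every element of $I_\CC^k$ is bounded by $\Delta^l$ times a polynomial. So by Proposition \ref{prop:central}, the integral
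\[ \int_{X^+(\R)}\eta(v)|f|^\lambda D_k\xi \]
converges absolutely throughout $\Omega_R$, is holomorphic there, and is bounded by a constant times $q(v)\|\xi\|_m$ for some $m$. In the range of (i) it equals $b_k(\lambda)Z_\lambda(\eta,v,\xi)$, by Lemma \ref{lem:b}. This continues $Z_\lambda$ to $\Omega_R$ and proves \eqref{eqn:decay} with exponent zero. The continuations for different $R$ agree, and they remain invariant, by the identity theorem.

For $w$ in the center of $\mathfrak g$, invariance gives $Z_\lambda(\eta,v,w\xi)=-\lr{\chi_\pi+\lambda,w}Z_\lambda(\eta,v,\xi)$. These affine functions of $\lambda$ generate the algebra of polynomials on $\Lambda_\CC$. Thus multiplying $Z_\lambda$ by a polynomial amounts to applying a fixed continuous operator to $\xi$. This gives \eqref{eqn:decay} in general.

Finally, if $J_k\subset\Z_{\geq0}$, then $L(\pi,\lambda)/b_k(\lambda)$ is entire by \eqref{eqn:L} and \eqref{eqn:b}. This proves (iii).
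\end{proof}

When $X^+$ is real spherical, $\NN_\pi$ is finite-dimensional \cite[Theorem A]{KO13}. In that case $\kappa$ can be chosen independently of $\eta$, as in \cite{Li18,Li19}.

\section{The functional equation}\label{sec:FE}
In this section we fix a positive separating family.

\begin{theorem}\label{thm:unique}
Suppose $L(\pi,\lambda)\neq0$. Let $\mathcal B$ be an invariant form on $\pi_\lambda\times\Schw(X)$, and let $\eta$ be given by Lemma \ref{lem:smooth}. Then $\mathcal B=Z_\lambda(\eta,\cdot,\cdot)$, and no other element of $\NN_\pi$ has this property.
\end{theorem}
\begin{proof}
When $\xi$ has compact support in $X^+(\R)$, the defining integral of $Z_\lambda(\eta,v,\xi)$ is entire, so it agrees with the continuation. This gives the uniqueness. It also shows that the invariant form $\mathcal B':=\mathcal B-Z_\lambda(\eta,\cdot,\cdot)$ is supported on $\partial X(\R)$ in the variable $\xi$.

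We have $|\mathcal B'(v,\xi)|\leq q(v)\|\xi\|_m$ for some $q,m$. Hence $\mathcal B'(v,\xi)=0$ whenever all derivatives of $\xi_0$ of order $\leq m$ vanish on $\partial X(\R)$: this is \cite[Theorem 2.3.3]{Ho90} for compactly supported $\xi$, and the general case follows by truncation. By Proposition \ref{prop:central}, this applies to $D_{m+1}\xi$ for every $\xi$. Lemma \ref{lem:b} now gives $b_{m+1}(\lambda)\mathcal B'=0$. As $L(\pi,\lambda)\neq0$, no $\alpha_{Y,\beta}(\lambda)$ lies in $\Z_{\leq0}$. Therefore $b_{m+1}(\lambda)\neq0$ and $\mathcal B'=0$.
\end{proof}

The inner product identifies $(\check\rho,\check X)$ with $(\rho\circ\theta,X)$. So $\check X$ is prehomogeneous, and it differs from $X$ only by an $\R$-automorphism of $G$. In particular it satisfies Hypothesis \ref{hyp} and has a positive separating family. Its basic relative invariants $\check f_i$ have eigencharacters $\omega_i\circ\theta=-\omega_i$. Accordingly we put
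\[ |\check f|^\lambda:=\prod_i|\check f_i|^{-\lambda_i}, \]
and we define $\check\NN_\pi$, $\check Z_\lambda$ and $\check L(\pi,\lambda)$ for $\check X$. Then $\check Z_\lambda$ is an invariant form on $\pi_\lambda\times\Schw(\check X)$. The Fourier transform, given by $(\FF\xi)_0(\check x)=\int\xi_0(x)e^{i\lr{\check x,x}}\dd x$, is an equivariant isomorphism $\Schw(X)\to\Schw(\check X)$.

Since $\NN_\pi$ may be infinite-dimensional, we specify that a family of maps $\gamma(\lambda):\check\NN_\pi\to\NN_\pi$ is called holomorphic if $\int(\gamma(\lambda)\check\eta)(v)\,\xi$ is holomorphic for all $\check\eta$, all $v$, and all $\xi$ compactly supported in $X^+(\R)$. A meromorphic family is locally the quotient of a holomorphic one by a nonzero holomorphic function.

\begin{theorem}\label{thm:FE}
Assertion (iii) of Theorem \ref{thm:main} holds.
\end{theorem}
\begin{proof}
If $\check L(\pi,\lambda)\neq0$, then $(v,\xi)\mapsto\check Z_\lambda(\check\eta,v,\FF\xi)$ is an invariant form on $\pi_\lambda\times\Schw(X)$. Let $\gamma(\pi,\lambda)\check\eta$ be the element attached to it by Lemma \ref{lem:smooth}. For $\xi$ compactly supported in $X^+(\R)$,
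\[ \int\big(\gamma(\pi,\lambda)\check\eta\big)(v)\,\xi=\check Z_\lambda\big(\check\eta,v,\FF(|f|^{-\lambda}\xi)\big). \]
The test function on the right is entire in $\lambda$. By Theorem \ref{thm:continuation}, whose bounds are locally uniform, $\check L(\pi,\lambda)\gamma(\pi,\lambda)$ is therefore entire. If also $L(\pi,\lambda)\neq0$, Theorem \ref{thm:unique} gives the functional equation and the uniqueness of $\gamma$. For such $\lambda$, that theorem identifies $\NN_\pi$ and $\check\NN_\pi$ with the spaces of invariant forms, and $\gamma(\pi,\lambda)$ becomes composition with $\FF$. So it is bijective.
\end{proof}

\section{Proof of the converse}\label{sec:converse}
We return to an arbitrary $(G,\rho,X)$, and write $\xi_*:=e^{-|x|^2}\half$.

Let $a\in\R[X]$ be a non-negative $P$-eigenfunction. It is a highest weight vector in the $G$-module $E$ that it generates. The stabilizer of the line $\R a$ is a parabolic subgroup $Q\supset P$, which acts on $a$ by a character $\varpi$ that is positive on $Q(\R)$. Both $Q$ and $\varpi$ depend only on the highest weight. Hence every $P$-eigenfunction with the same eigencharacter as $a$ is a $Q$-eigenfunction with eigencharacter $\varpi$.

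For $t\in\CC$, let $\check\tau_t$ be the representation of $G(\R)$ by left translations on the smooth functions satisfying $\varphi(gq)=\varpi(q)^t\varphi(g)$ for $q\in Q(\R)$. Let $\tau_t$ be the contragredient degenerate principal series. Both are SAF representations. By restriction to $K$ we realize them on $C^\infty(S)$, where $S:=K/(K\cap Q)=G(\R)/Q(\R)$, with the invariant pairing $\int_K\varphi v$. The constant function $\mathbf 1$ spans the $K$-fixed vectors. Generic irreducibility is well known, but we include a proof for this particular line of parameters.

\begin{lemma}\label{lem:irreducible}
The representation $\tau_t$ is irreducible for all $t$ outside a countable set.
\end{lemma}
\begin{proof}
It suffices that $\mathbf 1$ generate the Harish-Chandra modules of both $\tau_t$ and $\check\tau_t$. Indeed, a nonzero submodule of the former then pairs non-trivially with $\mathbf 1$, so it contains $\mathbf 1$. The action of $\mathcal U(\mathfrak g_\CC)$ depends polynomially on $t$. Thus if $\mathcal U(\mathfrak g_\CC)\mathbf 1$ contains a given $K$-isotypic component for one $t$, it does so for all but finitely many $t$. It remains to find one such $t$ for each component and each of the two families.

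For even $m\geq0$, the functions $g\mapsto\ell\big((ga)^{\otimes m}\big)$, with $\ell$ a linear form on $E_\CC^{\otimes m}$, form an irreducible finite-dimensional submodule $E_m$ of $\check\tau_m$. It contains $\mathbf 1=\|ga\|^m/\|a\|^m$, where the norm is Euclidean and $K$-invariant. As spaces of functions on $S$, the $E_m$ increase with $m$. Their union is an algebra stable under complex conjugation, and it separates points because $S$ embeds in $\mathbb P(E)$. By the Stone--Weierstrass theorem, each isotypic component lies in some $E_m$. This settles $\check\tau_t$.

For $\tau_t$ we take $t=0$ and use the classical argument for the injectivity of the Poisson transform. Suppose that a $K$-finite $\varphi\in\check\tau_0$ annihilates $\mathcal U(\mathfrak g_\CC)\mathbf 1$. The function $g\mapsto\int_K\varphi(gk)\dd k$ is analytic and right $K$-invariant, and it vanishes to infinite order at $1$. So it is zero. Let $h_n\in A(\R)$ tend to infinity along a ray in the open positive chamber. Then $h_nk$ tends to the base point of $S$ for all $k$ in the open Bruhat cell, hence for almost all $k$. By dominated convergence, $\varphi(g)=\lim_n\int_K\varphi(gh_nk)\dd k=0$.
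\end{proof}

Let $F$ be a continuous function on $X(\R)$ with $F(xq)=\varpi(q)^tF(x)$ for $q\in Q(\R)$. Define
\begin{equation}\label{eqn:eta-F}
\eta_F(v)_0(x):=\int_KF(xk)v(k)\dd k,\qquad v\in C^\infty(S),\; x\in X^+(\R).
\end{equation}
By invariance of the pairing,
\begin{equation}\label{eqn:eta-equiv}
\eta_F(v)_0(xg)=\eta_F(\tau_t(g)v)_0(x).
\end{equation}
This shows that $\eta_F(v)$ is smooth on $X^+(\R)$, and that $\eta_F\in\NN_\pi$ for $\pi=\tau_t\otimes|\det\rho|^{1/2}$.

\begin{proposition}\label{prop:divergence}
Suppose that $f_\natural(y)\neq0$ for some $y\in\partial X(\R)$. Then there are an irreducible $\pi$, an $\eta\in\NN_\pi$ and a $K$-finite $v$ such that $Z_\lambda(\eta,v,\xi_*)$ converges absolutely for no $\lambda$.
\end{proposition}
\begin{proof}
Take $a\in I$ as in Lemma \ref{lem:squares}, and put $\eta_t:=\eta_{a^t}$ for $\Re(t)>0$. The complex powers of a non-negative analytic function on a compact analytic manifold extend to a meromorphic family of distributions \cite{At70}. Apply this to $k\mapsto a(xk)$, for one point $x$ in each $G(\R)$-orbit of $X^+(\R)$. By \eqref{eqn:eta-equiv}, the integrals \eqref{eqn:eta-F} then continue in $t$ for all $x\in X^+(\R)$, and they define intertwining operators $\eta_t$ for $t$ outside a discrete set. Choose a real $t<-d$ outside this set, with $\tau_t$ irreducible, and an integer $m>-t$.

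The functions $k\mapsto a(xk)^m$ span a finite-dimensional $K$-stable subspace of $C^\infty(S)$. Choose a basis $(v_j)$ of it and write $a(xk)^m=\sum_jc_j(x)v_j(k)$. Put $a^*(x):=\max_{k\in K}a(xk)$, which is positive on $X^+(\R)$. By equivalence of norms, $|c_j(x)|\leq Ca^*(x)^m$. Moreover,
\[ \sum_jc_j(x)\,\eta_t(v_j)_0(x)=\int_Ka(xk)^{t+m}\dd k\geq c\,a^*(x)^{t+m} \]
for some $c>0$. The equality holds by analytic continuation in $t$. The inequality follows from homogeneity and the compactness of the unit sphere in the span of the functions $k\mapsto a(xk)$.

Since $a$ vanishes on $yK$, we have $a^*(x)=O(|x-y|)$ near $y$. Hence $\sum_j|\eta_t(v_j)_0(x)|\geq c'|x-y|^t$ near $y$, and this is not integrable. As $|f|^{\Re(\lambda)}$ is bounded above and below by positive constants near $y$, one of the $v_j$ has the required property.
\end{proof}

\begin{proposition}\label{prop:Landau}
Let $y,n,a,a_1$ be as in Lemma \ref{lem:Farkas}, and suppose that $f_\natural(y)=0$. Then there are an irreducible $\pi$, an $\eta\in\NN_\pi$ and a $K$-fixed $v$ such that $Z_\lambda(\eta,v,\xi_*)$ converges for $\Re(\lambda)\geq_X0$ but has no meromorphic continuation to $\Lambda_\CC$.
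\end{proposition}
\begin{proof}
Put $a':=a_1f_\natural^{2n}$. Choose a real $t>d$ with $\tau_t$ irreducible. For $0<u<t$ and $s\in\R$, set
\[ F_u:=a^{t-u}(a')^u,\qquad J(u,s):=\int F_u|f_\natural|^se^{-|x|^2}\dd x,\qquad s(u):=\inf\{s:J(u,s)<\infty\}. \]
Let $e$ be the order of vanishing of $a_1$ at $y$. We claim that
\begin{equation}\label{eqn:abscissa}
-d-(e+2n)u\leq s(u)\leq-2nu.
\end{equation}
For $s\geq-2nu$ the function $F_u|f_\natural|^s$ is polynomially bounded, which gives the upper bound. Near $y$, the function $a$ is bounded below and $|f_\natural(x)|\leq C|x-y|$. Also $a_1(x)\geq c|x-y|^e$ on a truncated open cone with vertex $y$. For $s\leq-d-(e+2n)u$ the exponent $2nu+s$ is negative, so on this cone the integrand is at least a positive multiple of $|x-y|^{-d}$. This gives the lower bound.

By H\"older's inequality, the set where $J$ is finite is convex. Thus $J(u,s)<\infty$ for all $s>s(u)$, and $s(u)$ is a finite convex function on $(0,t)$, hence continuous. It is not constant: by \eqref{eqn:abscissa} it exceeds $-2d$ for small $u$, and it is less than $-2d$ for $u>d$. So we can choose $u_1,u_2,\ldots\in(0,t)$ such that $s(u_j)$ increases strictly to a finite limit $s_*$. Put
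\[ F:=\sum_{j\geq1}\frac{2^{-j}}{1+J(u_j,s_*)}\,F_{u_j}. \]
Since $0\leq F_u\leq(a+a')^t$, the function $F$ is continuous and polynomially bounded. It satisfies $F(xq)=\varpi(q)^tF(x)$, because $a$ and $a'$ have the same eigencharacter. The functions $|f_i|$, the Gaussian and $\mathrm dx$ are $K$-invariant, so
\[ Z_\lambda(\eta_F,\mathbf 1,\xi_*)=\int F|f|^\lambda e^{-|x|^2}\dd x. \]
This converges for $\Re(\lambda)\geq_X0$ and is holomorphic in the interior of that range.

On the line $\lambda=s\omega_\natural$, the last integral is the Laplace transform $\phi(s)$ of a positive measure. By construction it converges for real $s\geq s_*$ and diverges for $s<s_*$. The contribution of $|f_\natural|\geq1$ is entire. Landau's theorem \cite[Chapter II, Theorem 5b]{Wi41}, applied to the rest, shows that $\phi$ does not extend holomorphically to a neighborhood of $s_*$. As $\phi(s)$ stays bounded when $s$ decreases to $s_*$, it cannot have a pole there either. So $\phi$ is not meromorphic on $\CC$.

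A meromorphic continuation of $Z_\lambda(\eta_F,\mathbf 1,\xi_*)$ would be holomorphic at $s\omega_\natural$ for large $s$. Our line would therefore not lie in its polar set, and the restriction to the line would continue $\phi$ meromorphically. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:criterion} and \ref{thm:main}]
Proposition \ref{prop:hyp-sep} and Theorem \ref{thm:continuation}(i),(ii) show that (a) implies (b). Clearly (b) implies (c). Assume (c). By Proposition \ref{prop:divergence}, $f_\natural$ vanishes on $\partial X(\R)$. Lemma \ref{lem:Farkas} and Proposition \ref{prop:Landau} then show that a positive separating family exists. This gives (a) by Proposition \ref{prop:sep-hyp}.

In particular, Hypothesis \ref{hyp} implies the existence of a \emph{positive} separating family. Theorem \ref{thm:main} therefore follows from Theorems \ref{thm:continuation}, \ref{thm:unique} and \ref{thm:FE}.
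\end{proof}

\section{The spherical case: \texorpdfstring{$\gamma$}{gamma}-factors}\label{sec:spherical}
Assume that $X^+$ is affine and absolutely spherical. Example \ref{eg:real-spherical} applies, and $\NN_\pi$ and $\check\NN_\pi$ are finite-dimensional. As in \cite{Li19}, we use the algebra $\mathcal D$ of $G$-invariant algebraic differential operators on $X_\CC$. It acts on $\NN_\pi$ by $(D\eta)(v)_0=D(\eta(v)_0)$.

We recall the following from \cite{Kn94,Kn98}. The module $\CC[X]$ is multiplicity-free. Its highest weights form the monoid generated by linearly independent weights $\mu_1,\ldots,\mu_l$, namely those of the irreducible $B$-eigenfunctions $h_1,\ldots,h_l$. Put $\mathfrak s:=\rho_B+\sum_j\CC\mu_j$. There are a subgroup $W_X\subset W$ preserving $\mathfrak s$ and an isomorphism of algebras
\[ \mathcal D\longrightarrow\CC[\mathfrak s]^{W_X},\qquad D\longmapsto p_D, \]
such that $D$ acts on the component of highest weight $\mu$ by $p_D(\mu+\rho_B)$.

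Number the $h_j$ so that $h_1,\ldots,h_{r'}$ are the ones that are relative invariants of $G_\CC$. Their product is proportional to $f_\natural$. Define affine functions on $\mathfrak s$ by $\ell_j(\rho_B+\sum_in_i\mu_i)=n_j$, and put
\[ \Phi_j:=W_X\ell_j,\qquad\Phi:=\Phi_1\cup\cdots\cup\Phi_{r'}. \]
The weights $\mu_1,\ldots,\mu_{r'}$ are $W$-fixed. Hence
\begin{equation}\label{eqn:shift}
\ell(\chi+\mu_i)=\ell(\chi)+\delta_{ij}\qquad(\ell\in\Phi_j,\; i,j\leq r').
\end{equation}
In particular the $\Phi_j$ are disjoint, and the elements of $\Phi$ are pairwise non-proportional. For $j\leq r'$, let $\check h_j\in\CC[\check X]$ be a relative invariant with eigencharacter $-\mu_j$. It defines an operator $\check h_j(\partial)$ on $X$ with constant coefficients. Product formulas like the next one go back to \cite{HU91,Kn00}; we give a short proof.

\begin{lemma}\label{lem:Capelli}
For $j\leq r'$ and $C:=h_j\check h_j(\partial)\in\mathcal D$, the polynomial $p_C$ is a nonzero constant multiple of $\prod_{\ell\in\Phi_j}\ell$.
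\end{lemma}
\begin{proof}
Let $z\in\mathcal D$ correspond to this product. Consider the component of $\CC[X]$ of highest weight $\mu=\sum n_i\mu_i$. If $n_j>0$ it lies in $h_j\CC[X]$, and if $n_j=0$ it is killed by $z$. Hence $z\CC[X]\subset h_j\CC[X]$. As in Proposition \ref{prop:central}, this gives $z=h_jD'$ for a differential operator $D'$ with polynomial coefficients.

If $n_j=0$, the component is also killed by $\check h_j(\partial)$, since $\mu-\mu_j$ is not a highest weight of $\CC[X]$. So $\ell_j$ divides $p_C$, and by invariance $p_z$ divides $p_C$. Write $C=zR$ with $R\in\mathcal D$. Then $\check h_j(\partial)=D'R$, so the principal symbol of $R$ divides $\check h_j$ in $\CC[X\times\check X]$. That symbol is therefore an invariant polynomial on the prehomogeneous space $\check X$, hence a constant. Thus $R$ is a nonzero scalar.
\end{proof}

The polynomial $s\mapsto p_C(\rho_B+(s+1)\mu_j)$ is Sato's $b$-function of $h_j$, which has degree $\deg h_j$; see \cite[Chapter 2]{Ki03}. By \eqref{eqn:shift}, it follows that $|\Phi|=\deg f_\natural$.

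For $\lambda\in\Lambda_\CC$ write $\ell^\lambda:=\ell(\cdot+\lambda)$. The $\ell^\lambda$ act as commuting operators on the finite-dimensional space $\CC[\mathfrak s]\otimes_{\mathcal D}\NN_\pi$, whose subspace of $W_X$-invariants is $\NN_\pi$. Applying the entire function $1/\Gamma$ to them, we define
\begin{equation}\label{eqn:bold-L}
\mathbf L(\lambda):=\prod_{\ell\in\Phi}\Gamma(\ell^\lambda+1)^{-1}.
\end{equation}
This operator commutes with $W_X$, and we restrict it to $\NN_\pi$. It is entire in $\lambda$ and generically invertible. By Stirling's formula it is $O(e^{c|\Im\lambda|})$ in vertical strips, for some $c$. On a $\mathcal D$-eigenvector with parameter $\chi\in\mathfrak s$, it is the scalar $\prod_\ell\Gamma(\ell(\chi+\lambda)+1)^{-1}$.

\begin{proof}[Proof of Theorem \ref{thm:gamma}]
For $D\in\mathcal D$, let $D^\lambda\in\mathcal D$ correspond to $p_D(\cdot+\lambda)$. Then $|f|^{-\lambda}D|f|^\lambda=D^\lambda$ on $X^+(\R)$. Indeed, when the $\lambda_i$ are even non-negative integers the two operators agree on $\CC[X]$, and both depend polynomially on $\lambda$.

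Fix $i\leq r$, and put $m_\ell:=\ell^{2\omega_i}-\ell\in\Z_{\geq0}$. Factor $f_i^2$ and $\check f_i^2$ into the $h_j$ and $\check h_j$. Repeated use of Lemma \ref{lem:Capelli} and \eqref{eqn:shift} shows that $\check f_i^2(\partial)f_i^2\in\mathcal D$ corresponds to $c_i\prod_{\ell\in\Phi}(\ell+1)\cdots(\ell+m_\ell)$, with $c_i\neq0$. The recursion for $\Gamma$ now gives, on $X^+(\R)$,
\[ \check f_i^2(\partial)\Big(\big(\mathbf L(\lambda+2\omega_i)\eta\big)(v)_0\,|f|^{\lambda+2\omega_i}\Big)=c_i\,\big(\mathbf L(\lambda)\eta\big)(v)_0\,|f|^\lambda. \]
Write $\tilde Z_\lambda(\eta,v,\xi):=Z_\lambda(\mathbf L(\lambda)\eta,v,\xi)$. Since $\check f_i^2$ is homogeneous of even degree, integration by parts yields
\begin{equation}\label{eqn:recursion}
\tilde Z_{\lambda+2\omega_i}\big(\eta,v,\check f_i^2(\partial)\xi\big)=c_i\,\tilde Z_\lambda(\eta,v,\xi)
\end{equation}
for $\xi$ compactly supported in $X^+(\R)$. For generic $\lambda$, both sides are invariant forms on $\pi_\lambda\times\Schw(X)$. By Theorem \ref{thm:unique}, \eqref{eqn:recursion} thus holds for all $\xi$, as an identity of meromorphic functions. As $\tilde Z_\lambda$ is holomorphic for $\Re(\lambda)\gg_X0$, iterating \eqref{eqn:recursion} shows that it is an entire family of invariant forms.

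Lemma \ref{lem:smooth}, applied to $\check X$, defines linear maps $\mathbf E(\lambda):\NN_\pi\to\check\NN_\pi$ by
\begin{equation}\label{eqn:E}
\int\big(\mathbf E(\lambda)\eta\big)(v)\,\check\xi=\tilde Z_\lambda\big(\eta,v,\FF^{-1}(|\check f|^{-\lambda}\check\xi)\big)
\end{equation}
for $\check\xi$ compactly supported in $\check X^+(\R)$. The stated functional equation follows from Theorem \ref{thm:unique} for $\check X$.

Finitely many functionals $\check\eta\mapsto\int\check\eta(v)\check\xi$ form a system of coordinates on $\check\NN_\pi$. So \eqref{eqn:E} shows that $\mathbf E$ is entire. In a vertical strip, each Schwartz norm of the test function on the right of \eqref{eqn:E} grows polynomially in $\lambda$. By Theorem \ref{thm:continuation}(i), it follows that $\mathbf E(\lambda)=O(e^{c|\Im\lambda|})$, for some $c$, on every vertical strip inside the range of convergence.

The Fourier transform turns $\check f_i^2(\partial)$ into multiplication by $\pm\check f_i^2$, and $\check f_i^2|\check f|^{-\lambda}=|\check f|^{-\lambda-2\omega_i}$. Hence \eqref{eqn:recursion} and \eqref{eqn:E} give $\mathbf E(\lambda+2\omega_i)=\pm c_i\mathbf E(\lambda)$. Choose a linear form $\varsigma$ with $e^{\varsigma(2\omega_i)}=\pm c_i$ for all $i$, using the same signs. Then $e^{-\varsigma(\lambda)}\mathbf E(\lambda)$ is entire, $2\Lambda_\Z$-periodic, and of at most exponential growth in $\Im\lambda$. By Cauchy's estimates its Fourier series has finitely many terms, which completes the proof.
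\end{proof}

\end{document}
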